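\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of stable blow-up on a sphere]{A short proof of stable blow-up on a sphere for a quadratic-derivative wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Del Pino, Gough and Musso proved that the equation
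\[
v_{tt}-\Delta v=|\nabla_x v|^2
\]
has, in every dimension $n\ge2$, a family of radial solutions which blow up logarithmically on a prescribed sphere and are stable under radial perturbations. We give a short, self-contained proof of both statements. The solutions are obtained from a Riccati equation. Their linear stability follows from one energy estimate and repeated integration of a gradient, with no spectral or semigroup theory. The proof also lowers the required regularity and gives a smallness threshold that does not depend on the blow-up time.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns radial solutions of
\begin{equation}\label{eq:nlw}
v_{tt}-\Delta v=|\nabla_x v|^2,\qquad (x,t)\in\R^n\times[0,\infty),\quad n\ge2,
\end{equation}
which become singular on a sphere $\{|x|=r_0\}$, $r_0>0$. The equation appears in cosmological effective field theories \cite{EHZ}, and it is one of the simplest wave equations with a derivative nonlinearity that violates the null condition.

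Solutions with logarithmic singularities have been known for some time in the analytic category. Yamane \cite{Y} and Tahara and Yamane \cite{TY} constructed them near noncharacteristic hypersurfaces, by Fuchsian reduction, for a class of equations that includes \eqref{eq:nlw}. Stability results are more recent. Speck \cite{S} obtained stable ODE-type blow-up for certain quasilinear equations with quadratic derivative terms. For \eqref{eq:nlw} in one space dimension, Ghoul, Liu and Masmoudi \cite{GLM} found explicit logarithmic profiles and proved their stability by extending the spectral method of Donninger and his collaborators. Nonlinearities involving the time derivative were then treated by Gough \cite{G} and by Liu and Raees \cite{LR}.

The work closest to ours is that of del Pino, Gough and Musso \cite{dPGM}, who proved existence and radial stability of blow-up on a sphere for all $n\ge2$. Their argument uses the mode stability theorem of \cite{GLM} and a spectral analysis on an enlarged light cone. It requires a compact decomposition of the generator, resolvent bounds, the exclusion of further generalised eigenfunctions, and Lipschitz estimates in the parameters for projections, semigroups and an implicitly defined background. We know of no other proof of their stability theorem. Here we prove their two main theorems without these ingredients and without using any result of \cite{dPGM} or \cite{GLM}.

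\subsection{Main results}
Write $r=|x|$. As observed in \cite{dPGM}, a radial function $v$ solves \eqref{eq:nlw} for $r>0$ exactly when $u=v+\frac{n-1}{2}\log(r/r_0)$ solves
\begin{equation}\label{eq:u}
u_{tt}-u_{rr}=u_r^2+\frac{\nu}{r^2},\qquad \nu\coloneqq-\frac{(n-1)(n-3)}{4}.
\end{equation}
Indeed, with $m=\frac{n-1}2$, the substitution produces the term $-2mu_r/r$ on both sides of \eqref{eq:nlw}, and the remaining terms combine to $(m-m^2)/r^2$.

Throughout, $n\ge2$, $r_0>0$ and $\alpha_0>0$ are fixed, and
\[
p_\alpha\coloneqq\sqrt{1+\alpha},\qquad p\coloneqq p_{\alpha_0},\qquad R\coloneqq\frac{1+p}{2},\qquad I\coloneqq\Big[\frac{3\alpha_0}{4},\frac{5\alpha_0}{4}\Big].
\]
Since $R^2\le1+\alpha_0/2$, we have $1<R<p_\alpha$ for all $\alpha\in I$. For $\rho\ge1$ let
\[
\A_\rho(r_0,T)\coloneqq\{(x,t):0\le t<T,\ \big||x|-r_0\big|\le\rho(T-t)\}.
\]
We measure a radial function on the time slices of this set by
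\[
\NN^k_{\rho,T}[\eta](t)\coloneqq\sum_{j=0}^{k+1}(T-t)^{j-\frac12}\|\partial_r^j\eta(\cdot,t)\|_{L^2(B)}+\sum_{j=0}^{k}(T-t)^{j+\frac12}\|\partial_r^j\partial_t\eta(\cdot,t)\|_{L^2(B)},
\]
where $B$ is the interval $|r-r_0|<\rho(T-t)$.

\begin{theorem}[Existence]\label{thm:ex}
There is $\varepsilon_1\in(0,\frac1{2R})$ such that, for all $\alpha\in I$, $\kappa\in\R$ and $0<T<\varepsilon_1r_0$, equation \eqref{eq:nlw} has a real-analytic solution on $\A_R(r_0,T)$ of the form
\begin{equation}\label{eq:family}
v_{\alpha,\kappa,T}=-\alpha\log\Big(1-\frac tT\Big)-\alpha\log\Big(p_\alpha+\frac{r-r_0}{T-t}\Big)-\frac{n-1}{2}\log\frac r{r_0}+\zeta_{\alpha,T}(r,t)+\kappa,
\end{equation}
where, for every integer $k\ge0$,
\begin{equation}\label{eq:zeta}
\NN^k_{R,T}[\zeta_{\alpha,T}](t)\lesssim\Big(\frac T{r_0}\Big)^2\Big(1-\frac tT\Big)^2,\qquad 0\le t<T.
\end{equation}
If $n=3$, then $\zeta_{\alpha,T}\equiv0$, and \eqref{eq:family} is a smooth solution on $\A_1(r_0,T)$ for every $T<r_0$.
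\end{theorem}

\begin{theorem}[Asymptotic stability]\label{thm:st}
Let $\omega\in(0,1)$ and let $k>p+\omega+\frac12$ be an integer. There are $\varepsilon\in(0,\varepsilon_1/R)$, $\delta_*>0$ and $C>0$ with the following property. Let $0<T_0<\varepsilon r_0$ and $\kappa_0\in\R$, and let $f,g$ be radial functions on the shell $|r-r_0|\le RT_0$ with
\begin{equation}\label{eq:delta}
\delta\coloneqq\|f(r_0+T_0\,\cdot)\|_{H^{k+1}(-R,R)}+\|T_0\,g(r_0+T_0\,\cdot)\|_{H^{k}(-R,R)}\le\delta_*.
\end{equation}
Then there are $\alpha^\star\in I$, $\kappa^\star\in\R$ and $T^\star\in(0,RT_0]$ with
\begin{equation}\label{eq:par}
|\alpha^\star-\alpha_0|+|\kappa^\star-\kappa_0|+|T^\star/T_0-1|\le C\delta
\end{equation}
such that \eqref{eq:nlw} has a unique $C^2$ solution $v$ on $\A_1(r_0,T^\star)$ with
\begin{equation}\label{eq:data}
(v,\partial_tv)|_{t=0}=(v_{\alpha_0,\kappa_0,T_0},\partial_tv_{\alpha_0,\kappa_0,T_0})|_{t=0}+(f,g)\qquad\text{for }|r-r_0|\le T^\star.
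\end{equation}
It has the form $v=v_{\alpha^\star,\kappa^\star,T^\star}+\eta(r,t)$, where
\begin{equation}\label{eq:decay}
\NN^k_{1,T^\star}[\eta](t)\le C\delta\Big(1-\frac t{T^\star}\Big)^\omega,\qquad 0\le t<T^\star.
\end{equation}
Moreover, $\delta\le C\|(f,g)\|_{H^{k+1}(\R^n)\times H^k(\R^n)}$ for all $(f,g)\in H^{k+1}_{\rm rad}(\R^n)\times H^k_{\rm rad}(\R^n)$.
\end{theorem}

The bound \eqref{eq:zeta} does not determine the correction uniquely, and our correction is normalised differently from the one in \cite{dPGM}. The next statement is the stability theorem in the form given there. It holds whichever correction is chosen.

\begin{corollary}\label{cor}
Let $\omega$ and $k$ be as in Theorem~\ref{thm:st}. Let $\tilde v_{\alpha,\kappa,T}$ be the family \eqref{eq:family}, or any other family of solutions of that form, defined for $\alpha$ near $\alpha_0$ and $T/r_0$ small, whose corrections satisfy
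\begin{equation}\label{eq:other}
\NN^k_{R,T}[\tilde\zeta_{\alpha,T}](t)\le C_0\Big(\frac T{r_0}\Big)^2\Big(1-\frac tT\Big)^\omega
\end{equation}
with a fixed $C_0$. Then there are $\varepsilon\in(0,\frac1{2R})$, $\delta_2>0$ and $M_2>1$ such that the following holds. If $0<T_0<\varepsilon r_0$, $\kappa_0\in\R$, and $(f,g)$ is radial with $\|(f,g)\|_{H^{k+1}(\R^n)\times H^k(\R^n)}\le\delta_2/M_2^2$, then there are $\alpha^\star,\kappa^\star,T^\star$ with
\[
|\alpha^\star-\alpha_0|,\quad|\kappa^\star-\kappa_0|,\quad|T^\star/T_0-1|\ \le\ \delta_2/M_2
\]
and a unique $C^2$ solution $v$ on $\A_1(r_0,T^\star)$ whose data are those of $\tilde v_{\alpha_0,\kappa_0,T_0}$ plus $(f,g)$. It satisfies
\[
\NN^k_{1,T^\star}[v-\tilde v_{\alpha^\star,\kappa^\star,T^\star}](t)\lesssim\delta_2\Big(1-\frac t{T^\star}\Big)^\omega,\qquad 0\le t<T^\star.
\]
\end{corollary}

\begin{remark}[Comparison with the original statements]
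Theorems 1.1 and 1.2 of \cite{dPGM} take $\omega=\omega_0-\gamma\in(0,1)$ and assume $k\ge\lceil c_{\alpha_0}\rceil+1$, where $\delta_0=\min\{1,\alpha_0/4\}$ and
\[
c_{\alpha_0}=\frac{\alpha_0+\delta_0}{\sqrt{1+\alpha_0-\delta_0}-R}>\frac{\alpha_0}{p-R}=2p+2.
\]
Every such $k$ satisfies $k>p+\omega+\frac12$. Hence Theorem~\ref{thm:ex} and Corollary~\ref{cor} contain both theorems, including the case of the explicit family in dimension three. In addition, the exponent in \eqref{eq:zeta} is $2$ rather than $\omega$, and $\delta_2$ does not depend on $T_0$.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:lin} proves decay for the linearised one-dimensional equation, up to three explicit modes. Section~\ref{sec:ex} constructs the solutions and proves Theorem~\ref{thm:ex}. Section~\ref{sec:st} proves Theorem~\ref{thm:st} and Corollary~\ref{cor}.

\subsection{Proof strategy and earlier methods}
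The first two terms of \eqref{eq:family} add up to a function of $p_\alpha(T-t)+r-r_0$ alone, so the profile is a travelling wave. We use this twice.
\begin{itemize}
\item The translation $Z$ along the wave front commutes with the linearised operator. The basic energy estimate for a solution $\phi$ loses a fixed power of $T-t$, and for large $k$ this is less than scaling allows for $Z^k\phi$. We then remove the factors of $Z$ one at a time, by integrating gradients. Exactly three constants of integration have to be subtracted, and they correspond to $\alpha$, $T$ and $\kappa$.

\item In $\R^n\times\R$ the wave front is a cone with vertex on the axis $r=0$. Equation \eqref{eq:u} is invariant under dilations about that vertex. We can therefore take $\zeta_{\alpha,T}$ to be a function of one variable, which solves an ordinary differential equation. Smooth dependence on the parameters is then automatic.
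\end{itemize}

Several ingredients come from earlier work. The reduction \eqref{eq:u} is from \cite{dPGM}, and the profile and its three modes are from \cite{GLM}. The travelling-wave viewpoint appears in \cite{G}. Up to a factor, $Z$ is the spatial translation in the Lorentz frame which \cite{GLM} uses to prove mode stability. The gain of decay at high derivative order is used in \cite{MRRS,GLM}. Combining a crude top-order energy estimate with integration at lower orders is a familiar strategy for spacelike singularities \cite{FRS}; see also Kadar and Li \cite{KL} on ODE-type blow-up for power nonlinearities. Modifying the data by symmetry modes, and then removing the modification by a choice of parameters, is the Lyapunov--Perron scheme of \cite{DS}, also used in \cite{GLM,dPGM}. Finally, the local existence of analytic solutions of the form \eqref{eq:family} can also be deduced from the main theorem of \cite{Y}; we give a direct proof, which includes the dependence on $\alpha$.

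The contributions of this paper are the descent in Proposition~\ref{prop:lin}, which loses no derivatives and replaces the whole spectral analysis, and the use of the self-similar background of Section~\ref{sec:ex}.

\subsection{Notation}
All functions are real-valued, except in the proof of Lemma~\ref{lem:ode}. Constants, including those implicit in $\lesssim$, may depend on $n,r_0,\alpha_0,k,\omega$ and on the indices of the spaces involved. They never depend on $T$, $T_0$, $\kappa_0$ or $(f,g)$. We write $\HH^k=H^{k+1}(-1,1)\times H^k(-1,1)$. In Sections~\ref{sec:lin} and~\ref{sec:st}, $\omega$ and $k$ are as in Theorem~\ref{thm:st}; in particular $k\ge2$.

\section{Linear analysis on the light cone}\label{sec:lin}
We work in variables $(s,\xi)$, which will later be $s=1-t/T$ and $\xi=(r-r_0)/T$. Put
\[
K\coloneqq\{(s,\xi):0<s\le1,\ |\xi|\le s\},\qquad \ell\coloneqq ps+\xi,
\]
so that $(p-1)s\le\ell\le(p+1)s$ on $K$. Data are posed at $s=1$, and we write $\phi[1]=(\phi,\phi_s)|_{s=1}$. The linearisation of $u_{ss}-u_{\xi\xi}=u_\xi^2$ at its solution $-\alpha_0\log\ell$ is
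\[
\LL\phi\coloneqq\phi_{ss}-\phi_{\xi\xi}+\frac{2\alpha_0}{\ell}\phi_\xi.
\]

\subsection{Weighted spaces}
Let $\nabla=(\partial_s,\partial_\xi)$, and let $\partial^\beta$ denote derivatives in both variables. We write $F\in\X^m_\loc$ if, for every $|\beta|\le m$, the weak derivative $\partial^\beta F$ defines a continuous map $s\mapsto(\partial^\beta F)(s,s\,\cdot)$ from $(0,1]$ to $L^2(-1,1)$. Set
\[
|F|_s\coloneqq\|F(s,s\,\cdot)\|_{L^2(-1,1)},\qquad \|F\|_{m,\mu}\coloneqq\sup_{0<s\le1}\sum_{|\beta|\le m}s^{|\beta|-\mu}|\partial^\beta F|_s.
\]
The functions in $\X^m_\loc$ with finite norm form a Banach space $\X^m_\mu$. Thus $F\in\X^m_\mu$ means that $F$ is of size $s^\mu$ and that each derivative costs one power of $s$. Clearly $\nabla$ is bounded from $\X^{m+1}_\mu$ to $\X^m_{\mu-1}$, and the norms increase with $m$ and $\mu$.

We need two product rules:
\begin{align}
\|s^ah(s,\xi/s)F\|_{m,\mu+a}&\lesssim\|h\|_{C^m([0,1]\times[-1,1])}\|F\|_{m,\mu}&&(m\ge0),\label{eq:mult}\\
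\|F_1F_2\|_{m,\mu_1+\mu_2}&\lesssim\|F_1\|_{m,\mu_1}\|F_2\|_{m,\mu_2}&&(m\ge1).\label{eq:alg}
\end{align}
Both follow from the Leibniz rule. For \eqref{eq:mult}, use $|\partial^\beta(s^ah(s,\xi/s))|\lesssim s^{a-|\beta|}\|h\|_{C^m}$. For \eqref{eq:alg}, one factor in each term carries at most $m-1$ derivatives, and we estimate it by the Sobolev inequality
\begin{equation}\label{eq:sob}
\sup_{|\xi|\le s}|F(s,\xi)|\lesssim|F|_s+s|F_\xi|_s.
\end{equation}
Note that \eqref{eq:mult} covers multiplication by $\ell^a=s^a(p+\xi/s)^a$.

\begin{lemma}[Integrating a gradient]\label{lem:int}
Let $m\ge0$ and $\mu\ne0$. Suppose that $F\in\X^{m+1}_\loc$ and $\nabla F\in\X^m_{\mu-1}$. There is a constant $b$, depending linearly on $F$ and equal to $0$ if $\mu<0$, such that
\[
|b|+\|F-b\|_{m+1,\mu}\lesssim\|\nabla F\|_{m,\mu-1}+|F|_1.
\]
\end{lemma}
\begin{proof}
Let $J$ be the right-hand side. Only $|b|$ and $|F-b|_s$ need to be estimated. The average $\bar F(s)=\frac12\int_{-1}^1F(s,sy)\,dy$ satisfies $|\bar F(1)|\lesssim J$ and
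\[
|\bar F'(s)|=\frac12\Big|\int_{-1}^1(F_s+yF_\xi)(s,sy)\,dy\Big|\lesssim Js^{\mu-1}.
\]
If $\mu>0$, let $b=\lim_{s\to0}\bar F(s)$ and integrate from $0$. If $\mu<0$, let $b=0$ and integrate from $1$. In both cases $|b|\lesssim J$ and $|\bar F(s)-b|\lesssim Js^\mu$. Finally, Poincar\'e's inequality gives $|F-\bar F(s)|_s\lesssim s|F_\xi|_s\lesssim Js^\mu$.
\end{proof}

\subsection{A commuting vector field and the symmetry modes}
Let
\[
Z\coloneqq\partial_s-p\,\partial_\xi.
\]
Since $Z\ell=0$, the field $Z$ commutes with $\LL$. Substituting $\partial_s=Z+p\partial_\xi$ and using $p^2-1=\alpha_0$, we obtain
\begin{equation}\label{eq:key}
\LL\phi=\alpha_0\ell^{-2}\partial_\xi(\ell^2\phi_\xi)+(Z+2p\partial_\xi)Z\phi.
\end{equation}
The symmetry modes are
\[
e_1\coloneqq-\log\ell-\frac{\alpha_0s}{2p\ell},\qquad e_2\coloneqq\frac{\alpha_0p}{\ell},\qquad e_3\coloneqq1.
\]
Here $e_1$ and $-e_2$ are the derivatives of $-\alpha\log(p_\alpha s+\xi)$ in $\alpha$ and in $s$, at $\alpha=\alpha_0$. Direct differentiation gives
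\begin{equation}\label{eq:modes}
Ze_1=-\frac{\alpha_0}{2p\ell},\qquad Z^2e_1=Ze_2=Ze_3=0,\qquad \ell^2\partial_\xi Ze_1=\frac{\alpha_0}{2p},\qquad \ell^2\partial_\xi e_2=-\alpha_0p.
\end{equation}
Together with $\partial_\xi(\ell^2\partial_\xi e_1)=-1$ and \eqref{eq:key}, this shows that $\LL e_i=0$ for $i=1,2,3$. For $c\in\R^3$ we write $c\cdot e=\sum_ic_ie_i$.

\subsection{Decay modulo the symmetry modes}
\begin{proposition}\label{prop:lin}
There is a bounded linear map
\[
\mathcal S:\HH^k\times\X^k_{\omega-2}\to\X^{k+1}_\omega\times\R^3,\qquad(\mathbf h,G)\mapsto(\phi,c),
\]
such that $\LL\phi=G$ on $K$ and $\phi[1]=\mathbf h-(c\cdot e)[1]$.
\end{proposition}
\begin{proof}
Put $N=\|\mathbf h\|_{\HH^k}+\|G\|_{k,\omega-2}$.

\emph{Step 1: the Cauchy problem.} We first solve $\LL\phi=G$ with $\phi[1]=\mathbf h$. Extend $\mathbf h$ and $G(s,s\,\cdot)$ to $\R$ by a fixed Sobolev extension operator. Replace $1/\ell$ by $\chi(\xi/s)/\ell$, where $\chi\in C_c^\infty(-p,p)$ equals $1$ on $[-1,1]$. Duhamel's formula for the free wave equation and Picard iteration give a solution with $(\phi,\phi_s)\in C((0,1];H^{k+1}(\R)\times H^k(\R))$, depending linearly on $(\mathbf h,G)$.

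On $K$, the equation expresses each derivative of $\phi$ of order at most $k+1$ in terms of derivatives involving $\partial_s$ at most once, and of derivatives of $G$ of order at most $k-1$. Hence
\begin{equation}\label{eq:init}
\LL\phi=G,\qquad\phi\in\X^{k+1}_\loc,\qquad\sum_{|\beta|\le k+1}|\partial^\beta\phi|_1\lesssim N.
\end{equation}
These properties persist if we subtract $c_ie_i$ from $\phi$ with $|c_i|\lesssim N$. Write $\phi_j=Z^j\phi$, so that $\LL\phi_j=Z^jG$. Making three such subtractions along the way, we shall prove
\begin{equation}\label{eq:Aj}
\|\phi_j\|_{k+1-j,\,\omega-j}\lesssim N
\end{equation}
for $j=k,k-1,\dots,0$ in turn. The case $j=0$ is the required bound.

\emph{Step 2: the energy estimate.} For smooth $\psi$, let $E(s)^2=\int_{-s}^s(\psi_s^2+\psi_\xi^2)\,d\xi$. Integration by parts gives
\begin{align*}
\frac{d}{ds}E^2&=(\psi_s+\psi_\xi)^2(s,s)+(\psi_s-\psi_\xi)^2(s,-s)+2\int_{-s}^s\psi_s\Big(\LL\psi-\frac{2\alpha_0}{\ell}\psi_\xi\Big)d\xi\\
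&\ge-2E\,\|\LL\psi\|_{L^2(-s,s)}-\frac{2(p+1)}{s}E^2,
\end{align*}
because $\alpha_0/\ell\le(p+1)/s$ and $2|\psi_s\psi_\xi|\le\psi_s^2+\psi_\xi^2$. Therefore
\begin{equation}\label{eq:energy}
s^{p+1}E(s)\le E(1)+\int_s^1\sigma^{p+1}\|\LL\psi(\sigma,\cdot)\|_{L^2(-\sigma,\sigma)}\,d\sigma.
\end{equation}
This inequality remains true when $\psi\in\X^1_\loc$ and $\LL\psi\in\X^0_\loc$: mollify $\psi$, apply the same computation on slightly smaller cones, and pass to the limit.

Take $\psi=\phi_k$. Then $E(1)\lesssim N$, and the integrand in \eqref{eq:energy} is $O(N\sigma^{p+\omega-k-1/2})$. This exponent is less than $-1$ by our assumption on $k$. It follows that $E(s)\lesssim Ns^{\omega-k-1/2}$, that is, $\|\nabla\phi_k\|_{0,\omega-k-1}\lesssim N$. Lemma~\ref{lem:int} with $\mu=\omega-k<0$ gives \eqref{eq:Aj} for $j=k$.

\emph{Step 3: the descent.} Let $0\le j\le k-1$, and assume \eqref{eq:Aj} for $j+1$. Put $w_j=\ell^2\partial_\xi\phi_j$. By $Z\ell=0$ and \eqref{eq:key},
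\[
Zw_j=\ell^2\partial_\xi\phi_{j+1},\qquad \alpha_0\,\partial_\xi w_j=\ell^2\big(Z^jG-(Z+2p\partial_\xi)\phi_{j+1}\big).
\]
Both right-hand sides are $O(N)$ in $\X^{k-j-1}_{\omega-j}$. Since $Z$ and $\partial_\xi$ span all directions, so is $\nabla w_j$. By Lemma~\ref{lem:int} with $\mu=\omega+1-j$, there is a constant $b_j$ such that
\begin{equation}\label{eq:w}
|b_j|+\|w_j-b_j\|_{k-j,\,\omega+1-j}\lesssim N,
\end{equation}
and $b_j=0$ if $j\ge2$. If $j=1$, subtract $(2pb_1/\alpha_0)e_1$ from $\phi$. If $j=0$, subtract $(-b_0/(\alpha_0p))e_2$ from $\phi$. By \eqref{eq:modes}, in either case this replaces $w_j$ by $w_j-b_j$ and leaves $\phi_{j+1}$ unchanged. So we may take $b_j=0$ in \eqref{eq:w}.

Now both $\partial_\xi\phi_j=\ell^{-2}w_j$ and $Z\phi_j=\phi_{j+1}$ are $O(N)$ in $\X^{k-j}_{\omega-j-1}$, and hence so is $\nabla\phi_j$. Apply Lemma~\ref{lem:int} again, with $\mu=\omega-j$. For $j\ge1$ we have $\mu<0$, and \eqref{eq:Aj} follows. For $j=0$ it follows after we subtract from $\phi$ a constant of size $O(N)$, which is a multiple of $e_3$.

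In total we have subtracted $c\cdot e$, where $|c|\lesssim N$ and $c$ depends linearly on $(\mathbf h,G)$. This completes the proof.
\end{proof}

\section{Construction of radially symmetric solutions}\label{sec:ex}
\subsection{Reduction to a Riccati equation}
Let $L=p_\alpha(T-t)+r-r_0$. Since $\alpha(p_\alpha^2-1)=\alpha^2$, the function $-\alpha\log(L/T)$ solves $u_{tt}-u_{rr}=u_r^2$ where $L>0$. Thus $u=-\alpha\log(L/T)+\zeta+\kappa$ solves \eqref{eq:u} exactly when
\begin{equation}\label{eq:zetaeq}
\zeta_{tt}-\zeta_{rr}+\frac{2\alpha}{L}\zeta_r=\zeta_r^2+\frac{\nu}{r^2}.
\end{equation}
We look for a solution of the form
\begin{equation}\label{eq:ansatz}
\zeta_{\alpha,T}=\Phi_\alpha(\theta),\qquad\theta\coloneqq\frac Lr,
\end{equation}
and put $W=\Phi_\alpha'$. We have
\[
\theta_t=-\frac{p_\alpha}{r},\qquad\theta_{tt}=0,\qquad\theta_r=\frac{1-\theta}{r},\qquad\theta_{rr}=-\frac{2(1-\theta)}{r^2}.
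\]
After multiplication by $r^2$, equation \eqref{eq:zetaeq} becomes
\[
(\alpha+2\theta-\theta^2)W'+\frac{2(1-\theta)(\alpha+\theta)}{\theta}W=(1-\theta)^2W^2+\nu.
\]
Since $(1-\theta)(\alpha+\theta)=(\alpha+2\theta-\theta^2)-(1+\alpha)\theta$, this is the same as
\begin{equation}\label{eq:ric}
W'+\frac2\theta W=H(\alpha,\theta,W)\coloneqq\frac{\nu+2(1+\alpha)W+(1-\theta)^2W^2}{\alpha+2\theta-\theta^2}.
\end{equation}

\begin{lemma}\label{lem:ode}
There are $\theta_0>0$ and a function $\Phi_\alpha(\theta)$, jointly real-analytic for $|\alpha-\alpha_0|<\alpha_0/2$ and $|\theta|<\theta_0$, such that $\Phi_\alpha(0)=\Phi_\alpha'(0)=0$ and $W=\Phi_\alpha'$ solves \eqref{eq:ric} for $\theta\neq0$. If $n=3$, then $\Phi_\alpha\equiv0$.
\end{lemma}
\begin{proof}
For complex arguments with $|\alpha-\alpha_0|<\alpha_0/2$, $|\theta|<\min\{1,\alpha_0/12\}$ and $|W|\le1$, the denominator of $H$ has modulus at least $\alpha_0/4$. Hence $|H|$ and $|\partial_WH|$ are bounded there by some constant $C_H$. Take $\theta_0=\min\{1,\alpha_0/12,1/C_H\}$. Then
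\[
W\longmapsto\theta\int_0^1\tau^2H\big(\alpha,\tau\theta,W(\alpha,\tau\theta)\big)\,d\tau
\]
is a contraction of the closed unit ball in the space of bounded holomorphic functions on $\{|\alpha-\alpha_0|<\alpha_0/2\}\times\{|\theta|<\theta_0\}$, with the supremum norm. Its fixed point vanishes at $\theta=0$ and satisfies $(\theta^2W)'=\theta^2H$, which is \eqref{eq:ric}. The fixed point is the limit of the iterates of $0$. It is therefore real for real arguments, and identically zero if $\nu=0$. Set $\Phi_\alpha(\theta)=\int_0^\theta W(\alpha,\theta')\,d\theta'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
Choose $\varepsilon_1<\frac1{2R}$ so that $2(p_\alpha+R)\varepsilon_1\le\theta_0/2$ for all $\alpha\in I$, and let $T<\varepsilon_1r_0$. On $\A_R(r_0,T)$ we then have $r\ge r_0/2$, $L>0$ and $0<\theta\le\theta_0/2$. Hence \eqref{eq:ansatz} defines an analytic solution of \eqref{eq:zetaeq}, and \eqref{eq:family} solves \eqref{eq:nlw}.

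In the variables $\sigma=(T-t)/r_0$ and $z=(r-r_0)/r_0$,
\[
\zeta_{\alpha,T}=\Phi_\alpha\Big(\frac{p_\alpha\sigma+z}{1+z}\Big).
\]
The right-hand side does not involve $T$. It is smooth in $(\alpha,\sigma,z)$ on the compact set where $\alpha\in I$ and $|z|\le R\sigma\le R\varepsilon_1$, and it vanishes to second order at $\sigma=z=0$. Its derivatives of order $m$ in $(\sigma,z)$ are therefore $O(\sigma^{2-m})$ for every $m\ge0$. This means that
\[
|\partial_t^i\partial_r^j\zeta_{\alpha,T}|\lesssim\Big(\frac{T-t}{r_0}\Big)^2(T-t)^{-i-j},
\]
which implies \eqref{eq:zeta}. If $n=3$, then $\zeta_{\alpha,T}=0$, and \eqref{eq:family} is a smooth solution wherever $t<T$, $L>0$ and $r>0$. This region contains $\A_1(r_0,T)$ when $T<r_0$. \qed

\section{Stability of the radial blow-up family}\label{sec:st}
\subsection{The perturbation equation}
Fix $T_0$, $\kappa_0$, $f$ and $g$ as in Theorem~\ref{thm:st}, with $\varepsilon$ and $\delta_*$ still to be chosen. We describe nearby parameters by a small vector $q\in\R^3$:
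\begin{equation}\label{eq:q}
\alpha=\alpha_0+q_1,\qquad T=\frac{T_0}{1+q_2},\qquad\kappa=\kappa_0+\alpha_0\log(1+q_2)+q_3.
\end{equation}
We always take $|q|$ so small that $\alpha\in I$ and $R^{-1}\le T/T_0\le R$. Set
\[
s=1-\frac tT,\qquad\xi=\frac{r-r_0}{T},\qquad\lambda=\frac T{r_0}\le R\varepsilon,
\]
so that $\A_1(r_0,T)$ corresponds to $K$. Define
\[
U_{\alpha,\lambda}(s,\xi)\coloneqq-\alpha\log(p_\alpha s+\xi)+\Phi_\alpha\Big(\frac{\lambda(p_\alpha s+\xi)}{1+\lambda\xi}\Big).
\]
Since $T_0-t=T(s+q_2)$ and $T_0=T(1+q_2)$, formulas \eqref{eq:family} and \eqref{eq:ansatz} give
\begin{equation}\label{eq:frames}
\begin{aligned}
v_{\alpha,\kappa,T}+\tfrac{n-1}2\log(r/r_0)&=U_{\alpha,\lambda}(s,\xi)+\kappa,\\
v_{\alpha_0,\kappa_0,T_0}+\tfrac{n-1}2\log(r/r_0)&=U_{\alpha_0,\lambda}(s+q_2,\xi)+\kappa-q_3.
\end{aligned}
\end{equation}
By \eqref{eq:u}, the function $v=v_{\alpha,\kappa,T}+\eta(s,\xi)$ solves \eqref{eq:nlw} exactly when $\eta_{ss}-\eta_{\xi\xi}=2(\partial_\xi U_{\alpha,\lambda})\eta_\xi+\eta_\xi^2$. We write this as
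\begin{equation}\label{eq:eta}
\LL\eta=G_q(\eta)\coloneqq V_{\alpha,\lambda}\,\eta_\xi+\eta_\xi^2,\qquad V_{\alpha,\lambda}\coloneqq2\partial_\xi U_{\alpha,\lambda}+\frac{2\alpha_0}{\ell}.
\end{equation}
The operator $\LL$ does not depend on $q$: the variation of $\alpha$ is part of the right-hand side.

\begin{lemma}\label{lem:est}
For all sufficiently small $\varepsilon$ and $|q|$, the following statements hold.
\begin{enumerate}
\item[(i)] The map $(q,\eta)\mapsto G_q(\eta)$ is continuous for $\eta\in\X^{k+1}_\omega$, with values in $\X^k_{\omega-2}$. Moreover $G_q(0)=0$ and
\[
\|G_q(\eta)-G_q(\tilde\eta)\|_{k,\omega-2}\lesssim\big(|q|+\varepsilon+\|\eta\|_{k+1,\omega}+\|\tilde\eta\|_{k+1,\omega}\big)\|\eta-\tilde\eta\|_{k+1,\omega}.
\]
\item[(ii)] The initial condition \eqref{eq:data}, with $T$ in place of $T^\star$, is equivalent to
\begin{equation}\label{eq:etadata}
\eta[1]=\mathbf h_q-(q\cdot e)[1],
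\end{equation}
where $q\mapsto\mathbf h_q\in\HH^k$ is continuous and $\|\mathbf h_q\|_{\HH^k}\lesssim\delta+(|q|+\varepsilon)|q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $V_{\alpha,\lambda}=s^{-1}h_{\alpha,\lambda}(s,\xi/s)$, where
\[
h_{\alpha,\lambda}(s,y)=\frac{2\alpha_0}{p+y}-\frac{2\alpha}{p_\alpha+y}+2s\,\partial_\xi\Big[\Phi_\alpha\Big(\frac{\lambda(p_\alpha s+\xi)}{1+\lambda\xi}\Big)\Big]\Big|_{\xi=sy}.
\]
This function is jointly smooth for $(\alpha,\lambda)$ near $(\alpha_0,0)$ and $(s,y)\in[0,1]\times[-1,1]$. It vanishes when $(\alpha,\lambda)=(\alpha_0,0)$. By \eqref{eq:mult}, the operator $\eta\mapsto V_{\alpha,\lambda}\eta_\xi$ from $\X^{k+1}_\omega$ to $\X^k_{\omega-2}$ has norm $O(|q|+\varepsilon)$ and is norm-continuous in $q$. The quadratic term is estimated by \eqref{eq:alg}, since $2\omega-2\ge\omega-2$.

(ii) By \eqref{eq:frames}, the initial condition reads $\eta[1]=\mathbf f_q+D[1]$, where
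\[
\mathbf f_q(\xi)=\big(f(r_0+T\xi),\,-Tg(r_0+T\xi)\big),\qquad D=U_{\alpha_0,\lambda}(s+q_2,\xi)-U_{\alpha_0+q_1,\lambda}(s,\xi)-q_3.
\]
Thus \eqref{eq:etadata} holds with $\mathbf h_q=\mathbf f_q+(D+q\cdot e)[1]$.

Up to bounded factors, $\mathbf f_q$ is the dilation by $T/T_0\in[R^{-1},R]$ of the pair in \eqref{eq:delta}. Hence $\|\mathbf f_q\|_{\HH^k}\lesssim\delta$. It is continuous in $q$, as one sees by approximating $f$ and $g$ by smooth functions.

Now regard $q$ and $\lambda$ as independent variables. Then $(D+q\cdot e)[1]$ is a smooth $\HH^k$-valued function of $(q,\lambda)$ near $(0,0)$, and it does not involve $T_0$ or $\kappa_0$. It vanishes at $q=0$ for every $\lambda$. Since $U_{\alpha,0}=-\alpha\log(p_\alpha s+\xi)$, the definition of the $e_i$ shows that its $q$-gradient vanishes at $(0,0)$. By the mean value theorem it is $O((|q|+\lambda)|q|)$.
\end{proof}

\subsection{Finite-dimensional reduction}
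\begin{proposition}\label{prop:fix}
If $\varepsilon$ and $\delta_*$ are small enough, there are $q\in\R^3$ and $\eta\in\X^{k+1}_\omega$ which satisfy \eqref{eq:eta}, \eqref{eq:etadata} and $|q|+\|\eta\|_{k+1,\omega}\lesssim\delta$.
\end{proposition}
\begin{proof}
Consider the map
\[
(q,\eta)\longmapsto\mathcal S\big(\mathbf h_q,G_q(\eta)\big)\in\X^{k+1}_\omega\times\R^3
\]
on the set where $|q|\le\rho$ and $\|\eta\|_{k+1,\omega}\le\rho$. By Proposition~\ref{prop:lin} and Lemma~\ref{lem:est}, there is a constant $C_1$ such that, for all small $\rho$ and $\varepsilon$, this map is continuous, both of its components have norm at most $C_1(\delta+(\rho+\varepsilon)\rho)$, and its Lipschitz constant in $\eta$ is at most $C_1(\rho+\varepsilon)$.

Take $\rho=2C_1\delta$, and choose $\varepsilon$ and $\delta_*$ so small that these bounds apply and $C_1(2C_1\delta_*+\varepsilon)\le\frac12$. Then both components have norm at most $\rho$, and the Lipschitz constant is at most $\frac12$.

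For each $|q|\le\rho$, the first component therefore has a unique fixed point $\eta_q$ in the ball of radius $\rho$. Since the contraction is uniform in $q$, the fixed point depends continuously on $q$. Let $c(q)$ be the value of the second component at $(q,\eta_q)$. By the definition of $\mathcal S$,
\[
\LL\eta_q=G_q(\eta_q),\qquad\eta_q[1]=\mathbf h_q-(c(q)\cdot e)[1].
\]
The map $q\mapsto c(q)$ is continuous and sends the closed ball $\{|q|\le\rho\}\subset\R^3$ to itself. By Brouwer's theorem there is $q$ with $c(q)=q$. For this $q$, the function $\eta_q$ satisfies \eqref{eq:etadata}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:st}}
Take $q$ and $\eta$ from Proposition~\ref{prop:fix}, and define $(\alpha^\star,\kappa^\star,T^\star)$ by \eqref{eq:q}. Then \eqref{eq:par} holds, and $T^\star\le RT_0<\varepsilon_1r_0$. Since $k\ge2$, inequality \eqref{eq:sob} shows that $\eta\in C^2(K)$. So $v=v_{\alpha^\star,\kappa^\star,T^\star}+\eta$ is a $C^2$ solution of \eqref{eq:nlw} and \eqref{eq:data}. For $i+j\le k+1$, a change of variables gives
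\[
(T^\star-t)^{i+j-\frac12}\|\partial_t^i\partial_r^j\eta\|_{L^2(|r-r_0|<T^\star-t)}=s^{i+j}|\partial_s^i\partial_\xi^j\eta|_s\le s^\omega\|\eta\|_{k+1,\omega},
\]
and this proves \eqref{eq:decay}.

Let $\hat v$ be another $C^2$ solution with the same data, not necessarily radial. The difference $d=v-\hat v$ has zero data and solves the linear equation $d_{tt}-\Delta d=\nabla_x(v+\hat v)\cdot\nabla_xd$. By the triangle inequality, the part in $t\ge0$ of the backward light cone of any point of $\A_1(r_0,T^\star)$ is a compact subset of $\A_1(r_0,T^\star)$. The standard energy estimate on that cone and Gr\"onwall's inequality give $d=0$.

It remains to compare the norms. For radial functions, the $H^m$ norm in $r$ on $(r_0/2,3r_0/2)$ is bounded by a constant times the $H^m(\R^n)$ norm, and we have $RT_0<r_0/2$. In \eqref{eq:delta}, rescaling produces the bounded factor $T_0^{j-1/2}$ for $\partial_r^jf$ with $j\ge1$, and the bounded factor $T_0^{j+1/2}$ for $\partial_r^jg$ with $j\ge0$. The undifferentiated term in $f$ is controlled by the supremum of $|f|$ on $(r_0/2,3r_0/2)$, and hence by its $H^1$ norm. Thus $\delta\lesssim\|(f,g)\|_{H^{k+1}(\R^n)\times H^k(\R^n)}$. \qed

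\subsection{Proof of Corollary \ref{cor}}
We have $\tilde v_{\alpha,\kappa,T}-v_{\alpha,\kappa,T}=\tilde\zeta_{\alpha,T}-\zeta_{\alpha,T}$. By \eqref{eq:zeta} and \eqref{eq:other} at $t=0$, the given data are therefore a perturbation of those of $v_{\alpha_0,\kappa_0,T_0}$ of size
\[
\delta\le C'\big(\varepsilon^2+\delta_2/M_2^2\big)
\]
in the sense of \eqref{eq:delta}, where $C'$ may depend on $C_0$. Fix $M_2>\max\{1,2CC'\}$, with $C$ from Theorem~\ref{thm:st}. Next take $\delta_2$ small, and then $\varepsilon$ small with $\varepsilon^2\le\delta_2/M_2^2$. We get $\delta\le\delta_*$ and $C\delta\le\delta_2/M_2$. Theorem~\ref{thm:st} provides the solution and the parameters, and these lie in the range where $\tilde v$ is defined. Finally,
\[
v-\tilde v_{\alpha^\star,\kappa^\star,T^\star}=\eta+\zeta_{\alpha^\star,T^\star}-\tilde\zeta_{\alpha^\star,T^\star}.
\]
By \eqref{eq:decay}, \eqref{eq:zeta} and \eqref{eq:other}, the norm $\NN^k_{1,T^\star}$ of this function is $O((\delta+\varepsilon^2)(1-t/T^\star)^\omega)$. Since $\delta+\varepsilon^2\lesssim\delta_2$, the proof is complete. \qed

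\begin{remark}[The reflected profile]
The authors of \cite{dPGM} expect their results to hold also for the profile with $p_\alpha-\frac{r-r_0}{T-t}$ in place of $p_\alpha+\frac{r-r_0}{T-t}$. The proof above covers this case. In Section~\ref{sec:ex}, take $L=-p_\alpha(T-t)+r-r_0$ and the profile $-\alpha\log(|L|/T)$. Equation \eqref{eq:ric} is unchanged, and $\Phi_\alpha$ is now evaluated at small negative $\theta$. In Section~\ref{sec:st}, take $\xi=(r_0-r)/T$. This replaces $\lambda$ by $-\lambda$ in \eqref{eq:frames}, and the argument uses only the smallness of $|\lambda|$.
\end{remark}

\end{document}
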